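\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}

\begin{document}
\title{A short proof of a maximal multiplier inequality in $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Demeter's $L^p$ extension of Bourgain's multi-frequency maximal inequality, without the $\epsilon$ loss, using the classical Calder\'on--Zygmund decomposition.
\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda_1,\ldots,\lambda_N$ be distinct real numbers, and let $D$ be the smallest distance between two of them. Call $k\in\Z$ \emph{admissible} if $2^k<10^{-2}D$; suprema and variations in this section run over admissible $k$. Write $\omega_{k,n}$ for the interval of length $2^k$ centered at $\lambda_n$, and put $e(t):=e^{2\pi it}$. In his work on polynomial ergodic averages, Bourgain \cite{Bo} showed that for $N\ge2$
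$$\Big\|\sup_k\Big|\sum_{n=1}^N\int_{\omega_{k,n}}\widehat f(\xi)e(\xi x)\,d\xi\Big|\Big\|_{L^2_x}\lesssim(\log N)^2\|f\|_2.$$
Applications to the Return Times theorem call for a version with weights, whose size is measured by the variational norm
$$\|x_k\|_{V^r_k}:=\sup_k|x_k|+\sup_{M,\;k_0<\ldots<k_M}\Big(\sum_{i=1}^M|x_{k_i}-x_{k_{i-1}}|^r\Big)^{1/r}.$$
We use the same notation for sequences in $\C^N$, where $|\cdot|$ always denotes the Euclidean norm.

To each $\omega=\omega_{k,n}$ attach a weight $w_\omega\in\C$ and a smooth function $m_\omega$ \emph{adapted} to $\omega$. This means that $m_\omega$ is supported in $\omega$, with $|m_\omega|\le1$ and $|m_\omega'|\le|\omega|^{-1}$. Set
$$\Delta_kf(x):=\sum_{n=1}^Nw_{\omega_{k,n}}\int m_{\omega_{k,n}}(\xi)\widehat f(\xi)e(\xi x)\,d\xi,$$
$$\|w_\omega\|_{V^{r,*}}:=\max_n\|w_{\omega_{k,n}}\|_{V^r_k},\qquad
\|m_\omega\|_{V^{r,*}}:=\max_n\|m_{\omega_{k,n}}(\lambda_n)\|_{V^r_k}.$$

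Demeter, Lacey, Tao and Thiele \cite{DLTT} proved the $L^2$ bound for $\sup_k|\Delta_kf|$ with a factor $N^{1/2-1/r}$, $r>2$. Demeter then reached the exponents below $2$.

\begin{theorem}[{\cite[Theorem 1.5]{D}}]\label{thm:D}
If $1<p<2$, $r>2$ and $\epsilon>0$, then
$$\|\sup_k|\Delta_kf|\|_p\lesssim_{p,r,\epsilon}N^{1/p-1/r+\epsilon}\|w_\omega\|_{V^{r,*}}(1+\|m_\omega\|_{V^{r,*}})\|f\|_p.$$
\end{theorem}

His proof uses time-frequency analysis. Nazarov, Oberlin and Thiele \cite{NOT} found a second approach, based on a new multi-frequency Calder\'on--Zygmund decomposition. It also handles variation norms and frequencies that are not separated. As recorded in \cite{O}, it gives the factor $(1+\log N)N^{1/p-1/r}$ for the maximal operator, assuming bounds on higher derivatives of $m_\omega$. Krause \cite{K} simplified the weak type argument of \cite{NOT}, while still relying on its decomposition.

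We show that neither tool is needed for Theorem \ref{thm:D}. Our argument gives the following stronger statement.

\begin{theorem}\label{thm:main}
Let $r>2$ and $W:=\|w_\omega\|_{V^{r,*}}(1+\|m_\omega\|_{V^{r,*}})$. Then
\begin{align}
\|\sup_k|\Delta_kf|\|_p&\lesssim_{p,r}N^{1/p-1/r}\,W\|f\|_p,\qquad1<p\le2,\label{eq:strong}\\
\|\sup_k|\Delta_kf|\|_{1,\infty}&\lesssim_rN^{1-1/r}\,W\|f\|_1.\label{eq:weak}
\end{align}
\end{theorem}

Apart from textbook facts, the only result we quote is L\'epingle's inequality in $L^2$ for the dilates of a single function. Sections \ref{sec:var} and \ref{sec:L2} reprove the $L^2$ bound of \cite{DLTT}, to keep the paper self-contained. The passage to $p<2$, which is the content of Theorem \ref{thm:D}, takes place in Section \ref{sec:CZ}.

\section{How the difficulty is avoided}

In \cite{D} the maximal function is controlled by an $l^2$ sum of $N$ variational operators. This sum is then estimated in $L^p$ by means of tiles, trees and phase-space projections. In \cite{NOT} and \cite{K} one makes each bad function orthogonal to all $N$ exponentials. The required correction term comes from an inequality of Borwein and Erd\'elyi. It is too large in $L^1$ to be treated like $f$, so it needs a separate almost orthogonality argument. The theory of \cite{Be} rests on the same decomposition, and its kernel condition sums absolute values over the frequencies, which here would cost a factor of $N$.

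We decompose the vector
$$F(x):=\big(e(-\lambda_nx)f(x)\big)_{n=1}^N,\qquad|F|=N^{1/2}|f|,$$
rather than $f$. Subtracting the ordinary mean of $F$ on an interval produces all $N$ cancellations at once, and at most doubles the $L^1$ norm. The resulting pieces no longer come from scalar functions. This does no harm, because $\Delta_kf=S_kF$ for operators $S_k$ that act on arbitrary vectors and obey the same maximal $L^2$ bound as $\Delta_k$. In the kernel of $S_k$ the exponentials depend only on the output variable, whereas the weak $(1,1)$ argument needs smoothness only in the input variable. Plancherel's theorem gives this smoothness uniformly in $N$. Thus the entire cost of going from $L^2$ to $L^1$ is the factor $N^{1/2}$ in $|F|$.

The idea of removing modulations to expose a vector-valued singular integral is due to Rubio de Francia \cite{RdF}; see also \cite{KP} for the range $p\le2$. The operators $S_k$ already occur in the $L^2$ arguments of \cite{Bo} and \cite{NOT}. Our contribution is to apply the Calder\'on--Zygmund method to them. We use the separation of the frequencies, and do not recover the more general results of \cite{NOT}.

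An example in \cite{D}, taken from \cite{DLTT}, shows that the exponent of $N$ is optimal in the limit $r\to2$. It is in fact optimal for each $r$. The next proposition is not used later.

\begin{proposition}
For $1<p\le2$ and $r>2$, the power of $N$ in \eqref{eq:strong} cannot be lowered.
\end{proposition}

\begin{proof}
Take $N\ge2$, $\lambda_n=n$ and $m_{\omega_{k,n}}(\xi)=\chi(2^{-k}(\xi-n))$, where $\chi$ is adapted to $[-\frac12,\frac12]$ and is a positive constant near $0$. Let $w_{\omega_{k,n}}=N^{-1/r}e(-nj/N)$ if $k=-6-j$ with $1\le j\le N$, and let the other weights vanish. Then $W\lesssim1$. Put $P(x)=\sum_ne(nx)$ and $f(x)=\psi(x/T)P(x)$, with $0\ne\widehat\psi\in C_c^\infty$. For large $T$ we have $\|f\|_p\lesssim T^{1/p}N^{1-1/p}$ and
$$\Delta_{-6-j}f(x)=\chi(0)N^{-1/r}\psi(x/T)P(x-j/N).$$
Since $\max_j|P(x-j/N)|\gtrsim N$ for every $x$, the left side of \eqref{eq:strong} is $\gtrsim T^{1/p}N^{1-1/r}$.
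\end{proof}

\section{Variational inequalities}\label{sec:var}

From now on $r>2$ is fixed, and implicit constants may depend on it. We will use
\begin{equation}\label{eq:elem}
\|a_kb_k\|_{V^r_k}\le\|a_k\|_{V^r_k}\|b_k\|_{V^r_k},\qquad
\|(c_{k,n})_{n=1}^N\|_{V^r_k}^2\le2\sum_{n=1}^N\|c_{k,n}\|_{V^r_k}^2.
\end{equation}
The first inequality follows from $ab-a'b'=a(b-b')+(a-a')b'$, and the second from Minkowski's inequality in $l^{r/2}$.

The result we quote is the standard convolution form of L\'epingle's inequality \cite{L}; see \cite[Section 3]{Bo} and \cite{JSW}.

\begin{lemma}\label{lem:lep}
Let $\phi$ be a Schwartz function and $\phi_k(x):=2^k\phi(2^kx)$, $k\in\Z$. For $g\in L^2(\R)$,
$$\big\|\|\phi_k*g(x)\|_{V^r_k}\big\|_{L^2_x}\lesssim_\phi\|g\|_2.$$
\end{lemma}

The next lemma is Bourgain's entropy estimate, essentially in the form of \cite[Lemma 8.4]{DLTT}. We prove it by chaining, after the usual change of time that makes a path of finite $r$-variation H\"older continuous.

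\begin{lemma}\label{lem:chain}
Let $\sigma$ be a probability measure, and let $u_1,\ldots,u_N$ be orthonormal in $L^2(\sigma)$ with $|u_n|\le1$. Write $Uv:=\sum_nv_nu_n$ for $v\in\C^N$. Every finite sequence $(c_k)$ in $\C^N$ satisfies
$$\|\max_k|Uc_k|\|_{L^2(\sigma)}\lesssim N^{1/2-1/r}\|c_k\|_{V^r_k}.$$
\end{lemma}

\begin{proof}
Assume $\|c_k\|_{V^r_k}=1$. Let $t_k\in[0,1]$ be the supremum of $\sum_i|c_{k_i}-c_{k_{i-1}}|^r$ over all $k_0<\ldots<k_M\le k$. Then $|c_k-c_l|^r\le t_k-t_l$ for $l\le k$. For $j\ge0$, let $\pi_j(k)$ be the first index $l$ with $\lfloor2^jt_l\rfloor=\lfloor2^jt_k\rfloor$. The map $\pi_j$ takes at most $2^j+1$ values, and
$$|c_k-c_{\pi_j(k)}|\le2^{-j/r},\qquad\pi_j\circ\pi_{j+1}=\pi_j.$$
Put $d_{0,k}:=c_{\pi_0(k)}$, and $d_{j,k}:=c_{\pi_j(k)}-c_{\pi_{j-1}(k)}$ for $j\ge1$. For fixed $j$, these are at most $2^j+1$ distinct vectors, each of length $O(2^{-j/r})$. Bounding a maximum by an $l^2$ sum over the distinct vectors gives
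$$\|\max_k|Ud_{j,k}|\|_{L^2(\sigma)}\lesssim2^{j(1/2-1/r)}.$$
Choose $J$ with $N\le2^J<2N$, and write $c_k=\sum_{j=0}^Jd_{j,k}+(c_k-c_{\pi_J(k)})$. The sum contributes $O(N^{1/2-1/r})$, because $r>2$. So does the last term, because $|Uv|\le N^{1/2}|v|$ pointwise.
\end{proof}

\section{The estimate in $L^2$}\label{sec:L2}

We first normalize. By monotone convergence, it is enough to prove Theorem \ref{thm:main} with $k$ restricted to a finite set $\K$ of admissible integers, with constants independent of $\K$. After a dilation by a power of $2$, we may assume that $\max\K=0$. Hence
$$2^k\le1\quad(k\in\K),\qquad|\lambda_n-\lambda_{n'}|>1\quad(n\ne n').$$
By homogeneity we may also assume that $\|w_\omega\|_{V^{r,*}}=1$. Define
$$\mu_{k,n}(\xi):=w_{\omega_{k,n}}m_{\omega_{k,n}}(\lambda_n+\xi),\qquad\Delta_*f:=\max_{k\in\K}|\Delta_kf|.$$
Then $\mu_{k,n}$ is adapted to $[-2^{k-1},2^{k-1}]$, and $\|\mu_{k,n}(0)\|_{V^r_k}\le W$ by \eqref{eq:elem}. Note that $W\ge1$. These conventions remain in force until the end of the paper.

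The proof of the next result, which is due to \cite{DLTT}, uses Bourgain's device of averaging over translations. We let a single square function absorb both the error from translating and the error from replacing $\mu_{k,n}$ by a standard bump.

\begin{proposition}\label{prop:L2}
For $f\in L^2(\R)$ we have $\|\Delta_*f\|_2\lesssim N^{1/2-1/r}W\|f\|_2$.
\end{proposition}

\begin{proof}
Fix a Schwartz function $\phi$ such that $\widehat\phi$ is supported in $[-\frac12,\frac12]$ and $\widehat\phi(0)=1$. Let $d\sigma(y):=\|\phi\|_2^{-2}|\phi(y)|^2dy$. Since $\widehat\sigma$ is supported in $[-1,1]$, the functions $e(\lambda_ny)$ are orthonormal in $L^2(\sigma)$.

Define $f_n$ by $\widehat{f_n}(\xi):=\widehat f(\lambda_n+\xi)1_{[-1/2,1/2]}(\xi)$, so that $\sum_n\|f_n\|_2^2\le\|f\|_2^2$. Write
\begin{equation}\label{eq:split}
\Delta_kf(x+y)=\sum_nc_{k,n}(x)e(\lambda_ny)+E_k(x,y),
\end{equation}
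where $c_{k,n}(x):=\mu_{k,n}(0)e(\lambda_nx)(\phi_k*f_n)(x)$. Because $\sigma$ is a probability measure, $\|\Delta_*f\|_2$ equals the norm of $\Delta_*f(x+y)$ in $L^2(dx\,d\sigma(y))$.

For the main term of \eqref{eq:split}, apply Lemma \ref{lem:chain} for each $x$, then \eqref{eq:elem} and Lemma \ref{lem:lep}:
\begin{align*}
\iint\max_k\Big|\sum_nc_{k,n}(x)e(\lambda_ny)\Big|^2d\sigma(y)\,dx
&\lesssim N^{1-2/r}W^2\sum_n\int\|\phi_k*f_n(x)\|_{V^r_k}^2\,dx\\
&\lesssim N^{1-2/r}W^2\|f\|_2^2.
\end{align*}

For fixed $y$, the Fourier transform of $E_k(\cdot,y)$ is $\sum_ne(\lambda_ny)(\rho_{k,n}\widehat{f_n})(\cdot-\lambda_n)$, where
$$\rho_{k,n}(\xi):=e(\xi y)\mu_{k,n}(\xi)-\mu_{k,n}(0)\widehat\phi(2^{-k}\xi).$$
This function vanishes at $0$, is supported in $[-2^{k-1},2^{k-1}]$, and has derivative $O((1+|y|)2^{-k})$. Therefore
$$\sum_k|\rho_{k,n}(\xi)|^2\lesssim(1+|y|)^2\sum_{k:\,2^k\ge|\xi|}(2^{-k}|\xi|)^2\lesssim(1+|y|)^2.$$
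The terms with different $n$ have disjoint Fourier supports. Plancherel's theorem thus gives
$$\iint\sum_k|E_k(x,y)|^2\,dx\,d\sigma(y)\lesssim\|f\|_2^2\int(1+|y|)^2d\sigma(y)\lesssim\|f\|_2^2,$$
which completes the proof.
\end{proof}

\section{A weak type estimate}\label{sec:CZ}

For $v\in\C^N$ and $G=(g_n)_{n=1}^N:\R\to\C^N$, define
$$K_k(x,y)v:=\sum_{n=1}^Nv_ne(\lambda_nx)\check\mu_{k,n}(x-y),\qquad S_kG(x):=\int K_k(x,y)G(y)\,dy,$$
where $\check\mu$ is the inverse Fourier transform of $\mu$. Let $S_*G:=\max_{k\in\K}|S_kG|$. The kernels satisfy H\"ormander's condition on each fixed vector, with an absolute constant.

\begin{lemma}\label{lem:horm}
If $I$ is an interval with center $z$, then for all $y\in I$ and $v\in\C^N$
$$\sum_{k\in\K}\int_{\R\setminus3I}|K_k(x,y)v-K_k(x,z)v|\,dx\lesssim|v|.$$
\end{lemma}

\begin{proof}
Suppose that $\nu_1,\ldots,\nu_N$ are smooth, supported in $[-2^{k-1},2^{k-1}]$, and satisfy $|\nu_n'|\le L$. We claim that for every $u\in I$
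\begin{equation}\label{eq:tail}
\int_{\R\setminus3I}\Big|\sum_nv_ne(\lambda_nx)\check\nu_n(x-u)\Big|\,dx\le L\,(2^k/|I|)^{1/2}|v|.
\end{equation}
Indeed, call the sum $h(x-u)$. Then $\widehat h=\sum_nv_ne(\lambda_nu)\nu_n(\cdot-\lambda_n)$, and the summands have disjoint supports. Hence
$$2\pi\|xh(x)\|_{L^2_x}=\|(\widehat h)'\|_2\le L2^{k/2}|v|.$$
Since $|x-u|\ge|I|$ outside $3I$, the Cauchy--Schwarz inequality bounds the left side of \eqref{eq:tail} by $(2/|I|)^{1/2}\|xh(x)\|_{L^2_x}$. This proves the claim.

We use \eqref{eq:tail} in two ways. First take $\nu_n=\mu_{k,n}$ and $L=2^{-k}$, with $u=y$ and with $u=z$. This bounds the $k$th integral in the lemma by $2(2^k|I|)^{-1/2}|v|$. Next take $u=z$ and
$$\nu_n(\xi)=\mu_{k,n}(\xi)\big(e((z-y)\xi)-1\big).$$
Now $\check\nu_n(x-z)=\check\mu_{k,n}(x-y)-\check\mu_{k,n}(x-z)$, and $L=5|I|$ is allowed. This bounds the same integral by $5(2^k|I|)^{1/2}|v|$. The smaller of the two bounds sums to $O(|v|)$ over $k\in\Z$.
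\end{proof}

\begin{proposition}\label{prop:weak}
Suppose that $A\ge1$ and $\|\Delta_*h\|_2\le A\|h\|_2$ for all $h\in L^2(\R)$. Then, for all $f\in L^1(\R)$,
$$\|\Delta_*f\|_{1,\infty}\lesssim AN^{1/2}\|f\|_1.$$
\end{proposition}

\begin{proof}
Given $G=(g_n)\in L^2(\R;\C^N)$, define $h$ by $\widehat h:=\sum_n(1_{[-1/2,1/2]}\widehat{g_n})(\cdot-\lambda_n)$. By separation, $S_kG=\Delta_kh$ for all $k\in\K$, and $\|h\|_2\le\|G\|_2$. Thus
\begin{equation}\label{eq:SL2}
\|S_*G\|_2\le A\|G\|_2.
\end{equation}
In the other direction, $\Delta_kf=S_kF$ for $F(y):=(e(-\lambda_ny)f(y))_{n=1}^N$, and $\|F\|_1=N^{1/2}\|f\|_1$. So it suffices to show that
\begin{equation}\label{eq:goal}
|\{S_*F>\alpha\}|\lesssim A\|F\|_1/\alpha\qquad(\alpha>0).
\end{equation}

This is the classical Calder\'on--Zygmund argument. Let $I$ run over the maximal dyadic intervals on which the mean of $|F|$ exceeds $\alpha/A$. Put
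$$B_I:=\Big(F-\frac1{|I|}\int_IF\Big)1_I,\qquad G:=F-\sum_IB_I.$$
Then $|G|\le2\alpha/A$ almost everywhere, and
$$\|G\|_1\le\|F\|_1,\qquad\sum_I\|B_I\|_1\le2\|F\|_1,\qquad\sum_I|I|\le A\|F\|_1/\alpha.$$
By \eqref{eq:SL2},
$$|\{S_*G>\alpha/2\}|\le4A^2\alpha^{-2}\|G\|_2^2\le8A\|F\|_1/\alpha.$$
The set $\Omega:=\bigcup_I3I$ has measure at most $3A\|F\|_1/\alpha$. Finally, $B_I$ has mean zero, so if $z$ is the center of $I$, then
$$S_kB_I(x)=\int_I\big(K_k(x,y)-K_k(x,z)\big)B_I(y)\,dy.$$
Lemma \ref{lem:horm}, with $v=B_I(y)$, gives $\int_{\R\setminus3I}S_*B_I\lesssim\|B_I\|_1$. Consequently
$$\Big|\Big\{x\notin\Omega:\sum_IS_*B_I(x)>\alpha/2\Big\}\Big|\lesssim\|F\|_1/\alpha.$$
Since $S_*F\le S_*G+\sum_IS_*B_I$ and $A\ge1$, these three bounds add up to \eqref{eq:goal}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

By Proposition \ref{prop:L2}, the sublinear operator $\Delta_*$ has $L^2$ norm at most $A:=C_rN^{1/2-1/r}W$, where we take $C_r\ge1$. This is \eqref{eq:strong} for $p=2$. By Proposition \ref{prop:weak}, its weak $(1,1)$ norm is $O(AN^{1/2})$, which is \eqref{eq:weak}. For $1<p<2$, the Marcinkiewicz interpolation theorem \cite[Theorem 1.3.2]{G} now gives
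$$\|\Delta_*f\|_p\lesssim_p(AN^{1/2})^{2/p-1}A^{2-2/p}\|f\|_p=C_rN^{1/p-1/r}W\|f\|_p.$$
No constant depends on $\K$. This proves Theorem \ref{thm:main}, and with it Theorem \ref{thm:D}.\qed

\end{document}
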